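\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE Global Convergence of Physical Learning\\[2mm] in Resistor Networks with Hidden Nodes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Equilibrium propagation, coupled learning and contrastive learning train a network of resistors by letting every conductance react to the voltage across its own edge. For general circuits with hidden nodes, these rules were known to converge only near a solution.

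We prove exponential convergence from every initial state, for every linear circuit with one output and any number of inputs, hidden nodes and training patterns. The task has to be realizable, and the conductances vary in an interval $[a,b]$ with $b/a$ above an explicit bound, which is optimal up to an absolute factor. The result covers finite nudges and online updates. For equilibrium propagation and contrastive learning it extends to any number of outputs, provided each has private access to the inputs. Without that condition it fails: a circuit with six nodes and two outputs has attracting spurious states however large $b/a$ is.
\medskip

\noindent{\bf Key words:} Adaptive networks; Equilibrium propagation; Coupled learning; Energy dissipation; Maximum principle; Global convergence.\\
{\bf Math. Class. No.:} 94C05; 68T05; 90C26; 31C20

\section{Introduction}

A network of adjustable resistors can be trained without a processor. One compares its free response to an input with its response when the outputs are nudged towards their targets, and every resistor changes according to the two voltage drops that it sees. The principal rules of this kind are contrastive learning \cite{Movellan}, equilibrium propagation \cite{SB,Kendall} and coupled learning \cite{Stern}, which has been realized in hardware \cite{Dillavou}.

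To write them down, let $(V,E)$ be a finite connected graph with $m$ edges, parallel edges being allowed. The nodes are divided into inputs $I\ne\emptyset$, outputs $O\ne\emptyset$ and hidden nodes $H$. We orient the edges and denote by $d_e\psi$ the increment of $\psi:V\to\R$ along $e$. For conductances $k\in(0,\infty)^E$ we set
\[
\B(\psi,\chi):=\sum_{e\in E}k_e\,d_e\psi\,d_e\chi ,
\]
and call $\psi$ harmonic at $x$ if $\B(\psi,\mathbf 1_x)=0$. The \emph{free state} $v$ of a pattern $\xi\in\R^I$ equals $\xi$ on $I$ and is harmonic elsewhere. Thus $v|_O=W(k)\xi$, where the rows of $W(k)$ are probability vectors. We are given finitely many patterns $\xi^\mu$ with labels $y^\mu\in\R^O$. Writing $\av{\cdot}$ for the average over $\mu$, we define the residual and the loss by
\[
r:=y-v|_O,\qquad \ell(k):=\tfrac12\av{|r|^2}.
\]

For $o\in O$, let $u_o$ equal $1$ at $o$, vanish on the rest of $I\cup O$, and be harmonic on $H$. The matrix $\Lambda_{oo'}:=\B(u_o,u_{o'})$ is positive definite. Given parameters $0\le\eta\le\theta\le1$, we put
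\begin{equation}\label{z}
M:=\big((1-\theta)\Lambda+\theta\,\mathrm{Id}\big)^{-1},\qquad \zeta:=Mr,\qquad z:=\sum_{o\in O}\zeta_o u_o .
\end{equation}
The \emph{nudged state} is $v+\eta z$, and the pattern $\mu$ exerts on the edge $e$ the force
\begin{equation}\label{F}
F^\mu_e(k):=\frac{(d_ev)^2-(d_ev+\eta\,d_ez)^2}{2\eta}=-d_ez\Big(d_ev+\frac\eta2\,d_ez\Big),
\end{equation}
the last expression being used when $\eta=0$. Up to a constant factor, this family contains the three rules above.
\begin{itemize}
\item \emph{Equilibrium propagation} is $\eta=\theta<1$. Each output is tied to its label through a conductance $\theta/(1-\theta)$, and $\theta=0$ is the limit of a small nudge.
\item \emph{Contrastive learning} is $\eta=\theta=1$. The outputs are clamped to their labels.
\item \emph{Coupled learning} is $\theta=1$. The outputs are clamped to $v|_O+\eta r$.
\end{itemize}
An adjustable resistor has a finite range, so we fix $0<a<b<\infty$ and let $\Pi$ be the projection onto $Q:=[a,b]^E$. With a step $h>0$, the learning dynamics is
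\begin{equation}\label{dyn}
k^{n+1}=\Pi\big(k^n+h\,\Phi^n(k^n)\big),\qquad k^0\in Q .
\end{equation}
Here either $\Phi^n=F:=\av{F^\mu}$ (batch updates), or $\Phi^n=F^{\mu_n}$ with the indices $\mu_n$ taken cyclically, or independently and uniformly at random (online updates). We call $k$ \emph{stationary} if it is fixed by the batch update, and \emph{spurious} if moreover $\ell(k)>0$.

The basic question is whether \eqref{dyn} learns the task from an arbitrary initial state. Huijzer, Chaffey, Besselink and van Waarde \cite{Huijzer} proved this for contrastive learning without hidden nodes, where the rule descends a convex function. That convexity extends to monotone nonlinear elements \cite{Waarde}. It is lost when hidden nodes are present, and the objective of equilibrium propagation is not convex even without them \cite[Proposition 10]{Waarde}. For circuits with hidden nodes, McGinnis, Li and Mori \cite{MLM} proved local convergence in the limit of a small nudge, under a rank condition at a solution. McGinnis, Kline and Mori \cite{MKM} found a conservation law and deduced convergence for bipartite circuits. For a general graph, even with one input, a ground and one output, they identify the possible degeneration of the circuit as the obstacle to a global result.

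We settle the question for all circuits with one output and a wide enough range $[a,b]$. This is a case of Theorem~\ref{thm:main} in Section~\ref{sec:main}, which also covers any number of outputs and any hidden architecture as soon as the outputs are wired to the inputs. Convexity is replaced by an argument about currents: at a stationary state every current is of order $a$, whereas a nonzero error would force a current of order $b$. Section~\ref{sec:sp} treats series-parallel circuits with arbitrary outputs, and Section~\ref{sec:noceiling} removes the upper bound $b$ in two cases. In Section~\ref{sec:trap} we show that global convergence is false for general circuits with two outputs.

We shall use the discrete maximum principle (see \cite{DS}) and the identities
\begin{equation}\label{green}
\B(v,\psi)=0,\qquad \B(u_o,\psi)=(\Lambda\,\psi|_O)_o\qquad\text{whenever }\psi|_I=0 .
\end{equation}
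The second one holds because $\psi-\sum_{o'}\psi(o')u_{o'}$ is supported in $H$. They give the following gradient structure, which is classical for $\eta=\theta$ \cite{Movellan,SB}.

\begin{lemma}\label{lem:energy}
Assume that $\eta=\theta$, or that there is only one output. Then $F=-\lambda\nabla\E$ with smooth functions $\lambda>0$ and $\E\ge0$ on $(0,\infty)^E$, and $\E$ is bounded above and below by positive multiples of $\ell$ on compact sets. For $\eta=\theta$ one can take $\lambda=1$ and $\E=\frac12\av{r\cdot\Lambda Mr}$.
\end{lemma}

\begin{proof}
Write $\partial_e=\partial/\partial k_e$ and $\nu_e:=(d_eu_o)_{o\in O}$, so that $d_ez=\nu_e\cdot\zeta$. We differentiate the definition of $\Lambda$ and the relation $\B(v,u_o)=0$. Since $\partial_eu_o$ vanishes on $I\cup O$ and $\partial_ev$ vanishes on $I$, \eqref{green} gives
\[
\partial_e\Lambda=\nu_e\nu_e^T,\qquad \Lambda\,\partial_er=\nu_e\,d_ev .
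\]
From $\Lambda M=((1-\theta)\mathrm{Id}+\theta\Lambda^{-1})^{-1}$ we get $\partial_e(\Lambda M)=\theta M\nu_e\nu_e^TM$. Hence
\[
\partial_e\big(\tfrac12\,r\cdot\Lambda Mr\big)=d_ez\,d_ev+\tfrac\theta2(d_ez)^2,
\]
which proves the claim for $\eta=\theta$. With one output, $\Lambda$ and $M$ are scalars. Let $\Psi(\Lambda)>0$ solve $\Lambda\Psi'=\eta M\Psi$, and set $\E:=\Psi(\Lambda)\ell$. Then
\[
\partial_e\E=\frac{\Psi}{\Lambda}\Big\langle r\nu_e\,d_ev+\frac\eta2M\nu_e^2r^2\Big\rangle=-\frac{\Psi}{\Lambda M}\,F_e .\qedhere
\]
\end{proof}

Below, $c$ and $C$ stand for positive constants that may depend on the circuit, the training set, $a$, $b$, $\theta$ and $\eta$, but not on $h$ or $k^0$. The positive and negative parts of a number $s$ are $s^\pm\ge0$.

\section{Global convergence of the learning dynamics}\label{sec:main}

Our only structural assumption is the following.

\begin{definition}\label{def:private}
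The circuit has \emph{private access} if for every output $o$ there is a set $H_o\subset H$, possibly empty, such that, with $U_o:=H_o\cup\{o\}$,
\begin{itemize}
\item[(i)] $U_o$ induces a connected subgraph;
\item[(ii)] all neighbors of nodes of $H_o$ belong to $U_o\cup I$;
\item[(iii)] every input has a neighbor in $U_o$.
\end{itemize}
We then write $N:=\max_o|U_o|$.
\end{definition}

If there is one output, we take for $U_o$ its connected component in $V\setminus I$. The condition then only says that every input influences the output. If every output is adjacent to every input, we take $H_o=\emptyset$, and the rest of the circuit is arbitrary.

Under private access all entries of $W(k)$ are positive. Hence every task that the circuit can perform with some positive conductances has the form
\begin{equation}\label{task}
y^\mu=W^*\xi^\mu,\qquad \sum_{i\in I}W^*_{oi}=1,\qquad W^*_{oi}\ge\delta>0 .
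\end{equation}

\begin{theorem}[Global convergence]\label{thm:main}
Let the circuit have private access, let the task satisfy \eqref{task}, and assume
\begin{equation}\label{range}
\frac ba\ge\frac{4mN}{\delta}.
\end{equation}
Then none of the rules \eqref{F} has a spurious stationary state.

If $\eta=\theta$, or if there is only one output, there exist $h_0,c,C>0$ such that, for every $h\le h_0$ and every $k^0\in Q$, with batch or online updates,
\begin{equation}\label{conv}
\mathbb E\,\ell(k^n)\le Ce^{-chn}\,\ell(k^0)\qquad\text{for all }n\ge0,
\end{equation}
and $k^n$ converges almost surely to a point of zero loss.
\end{theorem}

The expectation is only needed for random updates. We do not assume that $Q$ contains a point of zero loss; this is part of the conclusion.

We measure the failure of stationarity by
\begin{equation}\label{gap}
\G:=\sum_{e\in E}\G_e,\qquad \G_e:=(b-k_e)F_e^++(k_e-a)F_e^- ,
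\end{equation}
which vanishes exactly at the stationary states. The next two subsections prove that $\G\ge c\sqrt\ell$ on all of $Q$, and the third deduces the convergence.

\subsection{Analysis of auxiliary potentials}

The whole training set enters the force through one potential per output,
\[
\phi_o:=\Big\langle\zeta_o\Big(v+\frac\eta2z\Big)\Big\rangle .
\]
It is harmonic on $H$, and by \eqref{z} and \eqref{F},
\begin{equation}\label{Fphi}
F_e=-\sum_{o\in O}d_eu_o\,d_e\phi_o .
\end{equation}
We set
\[
\omega_o:=\max_I\phi_o-\min_I\phi_o,\qquad \omega:=\sum_o\omega_o,\qquad \Delta_o:=\max_I\phi_o-\phi_o(o).
\]

\begin{lemma}\label{lem:phi}
Assume \eqref{task}. For all $k\in(0,\infty)^E$,
\begin{equation}\label{four}
\sum_o\Delta_o\ge\delta\omega,\qquad |F_e|\le2\omega,\qquad \sum_ek_eF_e\le0,\qquad \av{\zeta\cdot r}\le C_0\,\omega\sqrt\ell ,
\end{equation}
where $C_0$ depends only on the training set.
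\end{lemma}

\begin{proof}
We have $\phi_o(i)=\av{\zeta_o\xi_i}$ for $i\in I$, and
\begin{equation}\label{zr}
\zeta\cdot r=\zeta\cdot M^{-1}\zeta\ge\eta|\zeta|^2 .
\end{equation}
By \eqref{task}, $\av{\zeta_oy_o}=\sum_iW^*_{oi}\phi_o(i)\le\max_I\phi_o-\delta\omega_o$. Subtracting $\phi_o(o)$ and summing over $o$, we find
\[
\sum_o\Delta_o-\delta\omega\ge\Big\langle\zeta\cdot r-\frac\eta2|\zeta|^2\Big\rangle\ge0 .
\]

The rows of $W^*$ and $W$ are probability vectors, so
\[
\av{\zeta\cdot r}=\sum_{o,i}(W^*-W)_{oi}\,\phi_o(i)\le\omega .
\]
The function $\av{\zeta_ov}$ is the free state of the pattern $\phi_o|_I$, so its oscillation is $\omega_o$. The maximum principle also gives $|d_eu_o|\le1$ and $(d_ez)^2\le2|\zeta|^2$. With \eqref{zr} we obtain $|F_e|\le\omega+\eta\av{|\zeta|^2}\le2\omega$.

By \eqref{green}, $\B(v,z)=0$, whence $\sum_ek_eF_e=-\frac\eta2\av{\B(z,z)}\le0$. For $\eta=0$ this is the identity behind the conservation law of \cite{MKM}.

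Finally, consider the linear map $D\mapsto(D\xi^\mu)_\mu$ on matrices with zero row sums. It has a bounded right inverse on its range, and this range contains $(r^\mu)_\mu$. So $r^\mu=D\xi^\mu$ for some such $D$ with $\sum_{o,i}|D_{oi}|\le C_0\sqrt\ell$. Then $\av{\zeta\cdot r}=\sum_{o,i}D_{oi}\phi_o(i)\le C_0\,\omega\sqrt\ell$.
\end{proof}

Assume now private access. Let $E_o$ be the set of edges with one end in $U_o$ and the other in $U_o\cup I$. By (ii), a path that starts in $H_o$ can leave it only through $o$ or an input. Together with (i), this shows that the sets $U_o$ are pairwise disjoint, and so are the sets $E_o$. For $o'\ne o$, the function $u_{o'}$ vanishes on $\{o\}\cup I$, hence on $H_o$. Therefore \eqref{Fphi} reduces to
\begin{equation}\label{Fprivate}
F_e=-d_eu_o\,d_e\phi_o\qquad\text{for }e\in E_o .
\end{equation}

\begin{lemma}\label{lem:path}
Let $k\in Q$ and $\gamma:=(a/(mb))^{N-1}$. Then $u_o\ge\gamma$ on $U_o$. Every input can be reached from $o$ by a path of at most $N$ edges of $E_o$, along each of which $u_o$ drops by at least $\gamma^2$.
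\end{lemma}

\begin{proof}
At a hidden node, $u_o$ is an average of its neighboring values, with weights at least $\alpha:=a/(mb)$. Since $u_o\ge0$ and $U_o$ is connected, $u_o\ge\alpha^{N-1}=\gamma$ on $U_o$.

We build the path backwards. By (iii), the input has a neighbor in $U_o$, where $u_o$ is higher by at least $\gamma$. If a node of $H_o$ has a neighbor where $u_o$ is lower by $s>0$, the averaging property provides a neighbor where it is higher by at least $\alpha s$. That neighbor is not an input, so it lies in $U_o$. Since $u_o$ increases strictly, we arrive at $o$ after at most $N-1$ such steps.
\end{proof}

\subsection{Absence of spurious stationary states}

\begin{proposition}\label{prop:key}
Under private access, \eqref{task} and \eqref{range}, we have
\[
\G\ge\tfrac13\,am\gamma^2\,\omega\ge c\sqrt\ell\qquad\text{on }Q .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the positive forces.} By \eqref{four} and \eqref{gap},
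\begin{equation}\label{step1}
\sum_ek_eF_e^+\le\sum_ek_eF_e^-\le a\sum_eF_e^-+\G\le2am\omega+\G .
\end{equation}

\emph{Step 2: the currents.} Let $O^+:=\{o\in O:\Delta_o>0\}$ and fix $o\in O^+$. We consider the current driven by $\phi_o$ through the edges of $E_o$, from higher to lower potential. It is conserved at the nodes of $H_o$. Summation by parts in \eqref{Fprivate} shows that the net current into $o$ is
\[
S_o:=\sum_{e\in E_o}k_eF_e .
\]
Let $E_o^-$ be the set of edges of $E_o$ that carry current into an input. Such an edge joins $x\in U_o$ to $i\in I$ with $\phi_o(x)>\phi_o(i)$. Thus $F_e=-u_o(x)|d_e\phi_o|\le-\gamma|d_e\phi_o|$. Since $\Delta_o>0$, the maximum principle on $H_o$ gives $\phi_o(x)\le\max_I\phi_o$, so $|d_e\phi_o|\le\omega_o$. Writing $k_e=a+(k_e-a)$, we obtain
\[
k_e|d_e\phi_o|\le a\omega_o+\G_e/\gamma\qquad\text{for }e\in E_o^- .
\]
Set $T_o:=S_o^++\sum_{e\in E_o^-}k_e|d_e\phi_o|$. The sets $E_o$ are disjoint, so \eqref{step1} yields
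\begin{equation}\label{T}
\sum_{o\in O^+}T_o\le3am\omega+2\G/\gamma .
\end{equation}
We claim that
\begin{equation}\label{current}
k_e|d_e\phi_o|\le T_o\qquad\text{for every }e\in E_o .
\end{equation}
Suppose $d_e\phi_o\ne0$. Let $A$ be the set of nodes of $U_o\cup I$ at which $\phi_o$ does not exceed its value at the lower end of $e$. All edges of $E_o$ with exactly one end in $A$ carry current into $A$, and $e$ is one of them. Their total current is the sum of the net inflows at the nodes of $A$, which is at most $T_o$.

\emph{Step 3: the voltage along a path.} We follow the path of Lemma~\ref{lem:path} from $o\in O^+$ to an input at which $\phi_o|_I$ is maximal. The rises of $\phi_o$ along it add up to at least $\Delta_o$. On an edge where $\phi_o$ rises, $u_o$ drops, so $F_e\ge\gamma^2|d_e\phi_o|$ by \eqref{Fprivate}. On such an edge, \eqref{current} gives
\[
b\,|d_e\phi_o|=k_e|d_e\phi_o|+(b-k_e)|d_e\phi_o|\le T_o+\G_e/\gamma^2 .
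\]
We sum along the path and over $o\in O^+$. By \eqref{T},
\begin{equation}\label{key}
b\sum_{o\in O}\Delta_o^+\le3amN\omega+3N\G/\gamma^2 .
\end{equation}
By \eqref{four} and \eqref{range}, the left-hand side is at least $b\delta\omega\ge4amN\omega$. This proves the first inequality. The second follows from the last estimate in \eqref{four}, because $\av{\zeta\cdot r}=\av{r\cdot Mr}\ge c\,\ell$ on $Q$.
\end{proof}

\subsection{The limit $n\to\infty$}

The bound $\G\ge c\sqrt\ell$ is a constrained form of Polyak's inequality \cite{Polyak}. To use it for online updates we must take into account that averaging does not commute with $\Pi$. We need a standard stability property of reflected sums.

\begin{lemma}\label{lem:clip}
Let $\pi$ be the projection of $\R$ onto $[a,b]$. Suppose that $s_{j+1}=\pi(s_j+\alpha_j)$, $t_{j+1}=\pi(t_j+\beta_j)$ and $s_0=t_0$. Then
\[
|s_J-t_J|\le\max_{0\le j<J}\Big|\sum_{i=j}^{J-1}(\alpha_i-\beta_i)\Big| .
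\]
\end{lemma}

\begin{proof}
Since $\pi(s)-\pi(t)\le(s-t)^+$, the numbers $D_j:=(s_j-t_j)^+$ satisfy $D_{j+1}\le(D_j+\alpha_j-\beta_j)^+$. By induction, $D_J\le\max_{j<J}\big(\sum_{i=j}^{J-1}(\alpha_i-\beta_i)\big)^+$. Exchanging the two sequences completes the proof.
\end{proof}

\begin{proposition}\label{prop:conv}
In the setting of Lemma~\ref{lem:energy}, suppose that $\G\ge c\sqrt\ell$ on $Q$. Then the convergence statements of Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
We consider a block of $J$ steps starting at $k:=k^n$, and put $\tau:=Jh$ and $\rho:=\sqrt{\ell(k)}$. We assume that $\tau\le1$ and that $\tau|F_e|\le b$ on $Q$. The constants below do not depend on $J$.

The fields $F^\mu$ are Lipschitz on $Q$ and satisfy $|F^\mu|\le C\sqrt\ell$. The discrete Gronwall lemma gives
\begin{equation}\label{block}
|k^{n+j}-k|\le C\tau\rho\qquad\text{for }0\le j\le J .
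\end{equation}
The point $\hat k:=\Pi(k+\tau F(k))$ is the result of $J$ projected steps with the constant increment $hF(k)$. Lemma~\ref{lem:clip}, applied to each coordinate, and \eqref{block} give
\[
|k^{n+J}-\hat k|\le C\tau^2\rho+Ch\,\Xi,\qquad
\Xi:=\max_{j<J}\Big|\sum_{i=j}^{J-1}\big(\Phi^{n+i}(k)-F(k)\big)\Big| .
\]
For batch updates $\Xi=0$, and for cyclic updates $\Xi\le C\rho$. For random updates, let $\mathbb E_n$ be the expectation conditioned on the first $n$ steps. The summands are then independent, centered and bounded by $C\rho$, so Doob's inequality gives $\mathbb E_n\Xi\le C\sqrt J\rho$. In all cases,
\begin{equation}\label{err}
\mathbb E_n|k^{n+J}-\hat k|\le C\tau\rho\,(\tau+J^{-1/2}).
\end{equation}

Let $s_e\le b$ be the distance from $k_e$ to the end of $[a,b]$ towards which $F_e$ points, so that $\G_e=s_e|F_e|$. Then
\[
F\cdot(\hat k-k)=\sum_e|F_e|\min\{\tau|F_e|,s_e\}\ge\frac\tau{b^2}\sum_e\G_e^2\ge\frac{\tau\,\G^2}{mb^2}\ge c\tau\rho^2 .
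\]
We have $\nabla\E=-F/\lambda$ and $|\nabla\E(k)|\le C\rho$. Taylor's formula, \eqref{block} and \eqref{err} therefore yield
\[
\mathbb E_n\,\E(k^{n+J})\le\E(k)-\tau\rho^2\big(c-C\tau-CJ^{-1/2}\big).
\]
We fix $J$ large, and then $h_0$ small, so that the bracket is at least $c/2$. Since $\E$ is comparable to $\ell$, iteration gives \eqref{conv} at the multiples of $J$. The other steps are covered by \eqref{block}, because $\sqrt\ell$ is Lipschitz. Finally,
\[
\sum_n\mathbb E|k^{n+1}-k^n|\le Ch\sum_n\big(\mathbb E\,\ell(k^n)\big)^{1/2}<\infty .
\]
Hence $k^n$ converges almost surely, and its limit has zero loss by \eqref{conv}.
\end{proof}

Theorem~\ref{thm:main} follows from Propositions~\ref{prop:key} and~\ref{prop:conv}.

\begin{remark}
As a condition on $m$, $N$ and $\delta$, \eqref{range} is optimal up to a factor $16$. Join one output to a first input by a path of $N$ edges, and to a second input by $j=m-N\ge m/2$ parallel edges. Take the pattern $(1,0)$ and the label $1-\delta$, with $\delta\le1/2$. On $Q$, the weight of the second input is at least $ja/(ja+b/N)$. So $Q$ contains no point of zero loss unless $b/a\ge jN(1-\delta)/\delta\ge mN/(4\delta)$.
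\end{remark}

\begin{remark}
The constant in Proposition~\ref{prop:key} has to deteriorate exponentially with $N$. Take a path $o=x_1,\dots,x_N$, join $x_N$ to an input at voltage $1$, and join every $x_j$ to an input at voltage $0$. With equal conductances, $v(x_{j+1})\ge2v(x_j)$ and $v(o)\le2^{-N}$. By Kirchhoff's formula, $v(o)$ is a ratio of multi-affine polynomials in $k$ with nonnegative coefficients, so $|\partial_ev(o)|\le v(o)/a$. For $\theta=\eta=0$ and the label $3/4$, we thus have $|F_e|\le2^{-N}/a$ while $\ell\ge1/32$.
\end{remark}

\begin{remark}
With one output and $\eta=0$, the proof of \eqref{key} does not use \eqref{task}, so the labels may be arbitrary. Let $\ell_{\min}$ be the least loss over all probability vectors $W$. The loss is convex in $W$ and $\phi_o(i)=-M\,\partial\ell/\partial W_i$, so $M(\ell-\ell_{\min})\le\Delta_o$. Hence every stationary state is nearly optimal:
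\[
\ell-\ell_{\min}\le3mN\,\frac ab\,\Big(\max_i\av{r\xi_i}-\min_i\av{r\xi_i}\Big).
\]
\end{remark}

\section{Series-parallel circuits}\label{sec:sp}

Private access is not needed when the directions of the currents are fixed by the graph. A \emph{series-parallel} circuit with terminals $s,t$ is one built from single edges by series and parallel composition. We take $I=\{s,t\}$ and the single pattern $\xi_s=1$, $\xi_t=0$. By induction on the construction (see also \cite{Duffin}), the edges can be oriented so that each lies on a directed path from $t$ to $s$, and so that $d_ev>0$ for all positive conductances.

\begin{theorem}[Arbitrary outputs]\label{thm:sp}
Let $O$ be any nonempty set of non-terminal nodes of a series-parallel circuit. Let $y=v^*|_O$, where $v^*$ is the free state for some positive conductances, and put $\delta:=\min_ed_ev^*$. If $\theta=\eta=0$ and $b/a\ge2m/\delta$, then the conclusions of Theorem~\ref{thm:main} hold for this rule.
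\end{theorem}

\begin{proof}
By Proposition~\ref{prop:conv}, it suffices to show that $|r|\le C\G$ on $Q$. Since $\Lambda\zeta=r$, \eqref{green} gives
\begin{equation}\label{adj}
\B(z,\psi)=r\cdot\psi|_O\qquad\text{whenever }\psi|_I=0 .
\end{equation}
Set $A_\pm:=\sum_ek_e(d_ez)^\pm$. Taking $\psi=v^*-v$ and using $\delta\le d_ev^*\le1$, we find
\[
0\le|r|^2=\B(z,v^*)\le A_+-\delta A_- .
\]
Let $\sigma>0$ be the minimum of $d_ev$ over $e\in E$ and $k\in Q$. Since $F_e^\pm=(d_ez)^\mp d_ev$, the definition of $\G$ gives
\[
b\sum_e(d_ez)^-\le A_-+\G/\sigma,\qquad A_+\le a\sum_e(d_ez)^++\G/\sigma .
\]
The increments of $z$ along a directed path from $t$ to $s$ add up to zero. Hence $(d_ez)^+\le\sum_{e'}(d_{e'}z)^-$ for every edge $e$, and
\[
A_+\le\frac{am}b\Big(A_-+\frac\G\sigma\Big)+\frac\G\sigma\le\frac12A_++\frac{3\G}{2\sigma}.
\]
Thus $A_+\le3\G/\sigma$. Now \eqref{adj} with $\psi=\mathbf 1_o$ gives $|r_o|\le A_++A_-\le6\G/(\sigma\delta)$.
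\end{proof}

\section{Learning without an upper bound on the conductances}\label{sec:noceiling}

The analyses in \cite{Huijzer,MKM} impose no upper bound on $k$. We now take $b=\infty$, keep $a>0$, and consider the continuous-time dynamics
\begin{equation}\label{flow}
\dot k_e=F_e(k)\quad\text{if }k_e>a,\qquad \dot k_e=F_e^+(k)\quad\text{if }k_e=a .
\end{equation}
This is the projected flow of a locally Lipschitz field on a convex polyhedron. It has a unique absolutely continuous solution, which exists as long as it stays bounded \cite{NZ}.

\begin{theorem}[Unbounded range]\label{thm:noceiling}
In each of the following cases, every solution of \eqref{flow} is global and converges, and its loss tends to zero exponentially fast.
\begin{itemize}
\item[(i)] Every output is adjacent to every input, \eqref{task} holds, and $\eta=\theta$.
\item[(ii)] There are two inputs, at voltages $1$ and $0$, and one output. Its initial voltage $f_0$ and its label $y$ lie in $(0,1)$, and $\theta=\eta=0$.
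\end{itemize}
In case (ii), with $\kappa:=\min\{f_0(1-f_0),\,y(1-y)\}$ and for every graph and every $a>0$,
\[
|r(t)|\le|r(0)|\exp\Big(-\frac{\kappa^2e^{-2|r(0)|/\kappa}}{|k(0)|^2}\,t\Big).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:energy}, $\frac{d}{dt}\E=-|\dot k|^2$, and clearly $|\dot k|\ge|F^+|$. Suppose that, along the trajectory and for some $\kappa>0$,
\begin{equation}\label{scale}
|k|\,|F^+|\ge\kappa\sqrt{2\E}.
\end{equation}
As long as $\E>0$, we then have $\frac d{dt}\sqrt{2\E}\le-\kappa|\dot k|/|k|$. Therefore
\[
|k(t)|\le K:=|k(0)|\exp\big(\sqrt{2\E(k(0))}/\kappa\big),
\]
and the trajectory has finite length. Moreover, $\frac d{dt}\E\le-2\kappa^2K^{-2}\E$. So all the claims follow from \eqref{scale}.

In case (i), an edge from $o$ to an input that maximizes $\phi_o|_I$ has $F_e=\Delta_o$. By \eqref{four},
\[
\sum_eF_e^+\ge\delta\omega\ge\frac{\delta\,\av{r\cdot Mr}}{C_0\sqrt\ell}.
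\]
Note that $\Lambda\le C|k|$ and $|k|\ge a$. If $\theta<1$, then $M\ge c/|k|$ and $\E\le\ell/(1-\theta)$. If $\theta=1$, then $M=\mathrm{Id}$ and $\E\le C|k|^2\ell$. Either way \eqref{scale} holds.

In case (ii), $2\E=r^2$ is nonincreasing, so $f:=v(o)$ stays between $f_0$ and $y$. Hence $f(1-f)\ge\kappa$. We have $d_e(v-f)^+=\beta_e\,d_ev$ with $\beta_e\in[0,1]$. The function $(v-f)^+-(1-f)v$ vanishes on $I$, so \eqref{adj} and $\B(z,v)=0$ give
\[
\sum_e\beta_ek_eF_e=rf(1-f),\qquad\sum_ek_eF_e=0 .
\]
Thus $\sum_ek_eF_e^+=\sum_ek_eF_e^-\ge\kappa|r|$, which implies \eqref{scale}.
\end{proof}

\section{Spurious stationary states with two outputs}\label{sec:trap}

Theorem~\ref{thm:main} does not extend to all circuits with two outputs. Take inputs $s,t$, outputs $p,q$, hidden nodes $x,x'$, and the twelve edges
\[
\begin{array}{ll}
\text{outer:}& sq\ \text{(twice)},\quad sx,\quad tp\ \text{(twice)},\quad tx';\\[1mm]
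\text{inner:}& qx\ \text{(twice)},\quad xp,\quad px'\ \text{(twice)},\quad x'q .
\end{array}
\]
There is one pattern, $\xi_s=1$, $\xi_t=-1$, with labels $y_p=9/10$, $y_q=-9/10$. This task has the form \eqref{task}, with $\delta=1/20$. Without the double edges $qx$ and $px'$, the circuit would have private access.

\begin{theorem}[Failure of global convergence]\label{thm:trap}
Let $0<a<b$. Consider contrastive learning, or any rule \eqref{F} with $\eta\le\eta_0$, where $\eta_0=\eta_0(a,b)>0$ is small enough. Then $Q$ has a vertex $\bar k$ with $\ell(\bar k)>0.81$ such that, for every $h>0$, all trajectories of \eqref{dyn} that start near $\bar k$ reach it in finitely many steps and stay there. On the other hand, $Q$ contains a point of zero loss whenever $b/a$ is large enough.
\end{theorem}

\begin{proof}
The circuit is invariant under the exchange $s\leftrightarrow t$, $p\leftrightarrow q$, $x\leftrightarrow x'$. For symmetric conductances, $v$ and $z$ are odd under this exchange.

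Give the edges $sx,xp,tx',x'q$ the conductance $b$, and all others the conductance $a$. Then $v(p)\to1$ as $a/b\to0$. We shall see that $v(p)<0$ when all conductances equal $a$. For large $b/a$, the segment between these two symmetric states therefore contains a point of zero loss.

Next, give the outer edges the conductance $a$ and the inner edges $a/\varepsilon$, where $\varepsilon\in\{a/b,1\}$. Harmonicity at $q$ and $x$ reads
\[
(3+2\varepsilon)v(q)-v(x)=2\varepsilon,\qquad(3+\varepsilon)v(x)-v(q)=\varepsilon ,
\]
so that
\[
v(q)=\frac{\varepsilon(7+2\varepsilon)}{8+9\varepsilon+2\varepsilon^2},\qquad
v(x)=\frac{\varepsilon(5+2\varepsilon)}{8+9\varepsilon+2\varepsilon^2}.
\]
Thus $v(s)>v(q)>v(x)>0>v(p)$, and $\ell>0.81$.

Let first $\varepsilon=a/b$ and $\eta=0$. By symmetry, $r$ is an eigenvector of $\Lambda$, so $z(p)=-z(q)>0$ for every $\theta$. Harmonicity at $x$ gives $z(x)=-z(p)/(3+\varepsilon)$, whence
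\[
z(q)<z(x)<0=z(s)<z(p).
\]
It follows that $F_e=-d_ez\,d_ev$ is negative on the outer edges, where $k_e=a$, and positive on the inner edges, where $k_e=b$. By continuity, these signs persist for small $\eta$, uniformly in $\theta$.

For contrastive learning we take $\varepsilon=1$, so that all conductances equal $a$. The clamped state has the value $1/40$ at $x$, and the absolute voltage drops are
\[
\begin{array}{c|cccc}
 & sq & sx & qx & xp\\ \hline
\text{free} & 10/19 & 12/19 & 2/19 & 16/19\\
\text{clamped} & 19/10 & 39/40 & 37/40 & 7/8
\end{array}
\]
Each clamped drop exceeds the free one. By \eqref{F} and symmetry, $F_e<0$ on every edge.

In both cases we have found a vertex $\bar k$ at which every component of $F$ points strictly out of $[a,b]$. On the intersection of $Q$ with a small cube around $\bar k$, the components keep their signs and stay away from zero. There, each coordinate of $k^n$ moves monotonically to that of $\bar k$ and reaches it in finitely many steps.
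\end{proof}

With many outputs, the difficulty does not depend on the learning rule. We use the following result of \cite{HPW}: given a connected graph and disjoint nonempty sets of nodes $Z_+,Z_-$, it is NP-complete to decide whether they are contained in two disjoint connected subgraphs.

\begin{proposition}\label{prop:np}
For circuits with two inputs, one pattern and $b/a=8m^3$, it is NP-hard to distinguish between $\min_Q\ell\le1/4$ and $\min_Q\ell\ge1/2$.
\end{proposition}

\begin{proof}
Choose one input in each of $Z_\pm$, at voltage $\pm1$, and let the other nodes of $Z_\pm$ be outputs with labels $\pm1$. If $\ell<1/2$, then $\pm v>0$ on $Z_\pm$. By the maximum principle, every component of $\{v>0\}$ or $\{v<0\}$ contains an input. So these two sets are connected, and they solve the problem.

Conversely, given two such subgraphs, give their edges the conductance $b$ and all other edges the conductance $a$. Comparison with the function equal to $1$ on the first subgraph and $-1$ elsewhere shows that $\B(v,v)\le4am$. The Cauchy--Schwarz inequality along paths in the subgraphs gives $r_o^2\le4m^2a/b$. Since $|O|\le m$, we get $\ell\le2m^3a/b=1/4$.
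\end{proof}

\section{Outlook and open questions}

Several questions are not answered by our arguments.
\begin{itemize}
\item For coupled learning with several outputs and $\eta<1$, Theorem~\ref{thm:main} excludes spurious stationary states, but we have no Lyapunov function. Can this rule have periodic orbits under private access?
\item Does Theorem~\ref{thm:main} hold with $b=\infty$ beyond the two cases of Theorem~\ref{thm:noceiling}? One would have to exclude that the conductances escape to infinity while the loss stays positive.
\item The rate in Theorem~\ref{thm:noceiling}(ii) is uniform as $a\to0$. At $a=0$, where vanishing edges are deleted, it remains to decide whether the output can be disconnected in finite time, as discussed in \cite{MKM}.
\item Fully connected layered circuits with several outputs do not have private access. Do they learn from almost every initial state when their hidden layers are wide enough?
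\end{itemize}

\end{document}
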